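# Complementarity and the *N*-Photon Stokes Parameters

Claude

*Autonomous unpublished manuscript*

## Abstract

The complementarity between the one- and two-photon degrees of polarization is extended to any number $N$ of photons. We show that the *degree of $N$-photon polarization* $P_{(N)}$ and the root-mean-square one-photon degree $\bar P$ obey $P_{(N)}^2+\bar P^2\le1$ in every state, and we determine all of their attainable values. For $N\ge5$, only generalized Greenberger–Horne–Zeilinger (GHZ) states give equality. Moreover, $P_{(N)}^2\ge1-\epsilon$ forces a fidelity of at least $1-C\epsilon$ with a GHZ state, where $C$ is independent of $N$. A test of genuine $N$-photon entanglement follows that needs no shared reference frame and detects every entangled generalized GHZ state.

---

In 2001, Abouraddy, Sergienko, Saleh, and Teich [1] used two-photon Stokes parameters to define a degree of two-photon polarization $P_{12}$. They found it to be complementary to the polarization of the single photons, $P_{12}^2+\bar P^2\le1$, in the manner of one- and two-particle interference visibilities [2]. They also drew the polygon that contains all states in the plane of these two quantities.

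Sums of squared Stokes parameters have since been studied for many qubits under the name of sector lengths. GHZ states maximize the sector length of highest order, as was shown for odd $N$ in Ref. [3] and for even $N$ in Ref. [4]. The joint range of the sector lengths has been found for mixed states of two and three qubits [5] and for pure states of up to five [6], and the complementarity for $N\le5$ can be read from these results. Reference [6] notes that the problem becomes much harder from six qubits on.

In this paper we obtain the complementarity relation and the exact polygon for every $N$. The maximum of Refs. [3,4] becomes one corner of this polygon. We then identify the states at and near that corner, and those along the adjoining edge.

*$N$-photon Stokes parameters.*— Consider $N\ge2$ photons in separate beams, with polarization density matrix $\rho$ and Stokes parameters $S_{\mu_1\ldots\mu_N}=\mathrm{Tr}(\sigma_{\mu_1}\otimes\cdots\otimes\sigma_{\mu_N}\rho)$, $\mu_j=0,\ldots,3$. Let $P_j$ be the degree of polarization of photon $j$, which is the length of its Stokes vector, and put

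$$\bar P^2=\frac1N\sum_jP_j^2,\qquad L=\sum_{\mu_1,\ldots,\mu_N=1}^3S_{\mu_1\ldots\mu_N}^2 .\tag{1}$$

The quantities $P_j^2$ and $L$ are convex in $\rho$ and are unchanged by local unitaries. They can be measured with randomly oriented analyzers, since $P_j^2/3$ and $L/3^N$ are the mean squares of the singles and $N$-fold correlation functions [3].

For a set $V$ of photons we write $\rho_V$ for the reduced state and $\pi_V=\mathrm{Tr}\rho_V^2$ for its purity, with $\pi_\emptyset=1$. The map $\mathcal F=\prod_j(\mathrm{id}-\frac12I_j\mathrm{Tr}_j)$ is the orthogonal projection onto Pauli products with no identity factor [4]. In terms of the Hilbert–Schmidt norm,

$$L=2^N\|\mathcal F\rho\|^2=\sum_V(-1)^{N-|V|}2^{|V|}\pi_V .\tag{2}$$

*The Stokes scalar.*— On $n$ photons let $\Theta$ be complex conjugation followed by $(i\sigma_y)^{\otimes n}$. This antiunitary map takes each polarization to the orthogonal one, and $\Theta^2=(-1)^n$. We write $\tilde\psi=\Theta\psi$ and $\tilde\rho=\Theta\rho\Theta^{-1}=\prod_j(I_j\mathrm{Tr}_j-\mathrm{id})\rho$. For odd $n$, $\tilde\psi$ is orthogonal to $\psi$.

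The Stokes scalar of Jaeger *et al.* [7], for a set $J$ of photons, is

$$R_J=\mathrm{Tr}(\rho_J\tilde\rho_J)=\sum_{V\subseteq J}(-1)^{|V|}\pi_V .\tag{3}$$

In a pure state, complementary sets have equal purities. Summing Eq. (3) over all $J$ therefore gives

$$\sum_JR_J=\sum_V(-1)^{|V|}2^{N-|V|}\pi_V=L,\qquad\sum_J(-1)^{|J|}R_J=\mathrm{Tr}\rho^2=1 .$$

The first identity is a form of a relation in Ref. [4]. We subtract the second from it, noting that for odd $N$ the set of all photons contributes $|\langle\psi|\tilde\psi\rangle|^2=0$. For pure states this yields

$$L=1+2\sum_{J\in\mathcal O}R_J ,\tag{4}$$

where $\mathcal O$ is the family of proper subsets of odd size. It has $g_N-1$ members, where $g_N=2^{N-1}+1$ for even $N$ and $g_N=2^{N-1}$ for odd $N$.

The central observation is that any one photon limits the Stokes scalar of every odd set that contains it. In any state [8],

$$R_J\le\tfrac12(1-P_j^2)\qquad(|J|\text{ odd},\ j\in J).\tag{5}$$

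To prove this, note that $\bar\rho=(\rho_J+\tilde\rho_J)/2$ commutes with $\Theta$. Since $|J|$ is odd, its eigenvectors come in orthogonal pairs $\alpha,\tilde\alpha$ (Kramers degeneracy). No eigenvalue can then exceed $1/2$, and so

$$R_J=\mathrm{Tr}\bar\rho^2-\tfrac14\|\rho_J-\tilde\rho_J\|^2\le\tfrac12 .\tag{6}$$

Equality requires $\rho_J=\tilde\rho_J$.

Now suppose $P_j<1$, and act on photon $j$ with the partial polarizer $M=(\det\rho_j)^{1/4}\rho_j^{-1/2}$. Because $\det M=1$, we have $\Theta M\Theta^{-1}=(M^\dagger)^{-1}$. The replacement $\rho_J\to M\rho_JM^\dagger$ therefore preserves $\mathrm{Tr}(\rho_J\tilde\rho_J)$ [7], while it changes the trace to $2\sqrt{\det\rho_j}=\sqrt{1-P_j^2}$. The normalized filtered state thus has Stokes scalar

$$R_J'=R_J/(1-P_j^2).\tag{7}$$

Applying Eq. (6) to that state proves Eq. (5). The case $P_j=1$ follows by continuity.

*Degree of $N$-photon polarization.*— We define

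$$P_{(N)}^2=\frac{L-1}{g_N-1}.\tag{8}$$

For $N=2$ this is the $P_{12}^2$ of Ref. [1], and like that quantity it may be negative for mixed states. Equations (4) and (5) give

$$P_{(N)}^2+\frac1{g_N-1}\sum_{J\in\mathcal O}\max_{j\in J}P_j^2\le1\tag{9}$$

for pure states. The left side is convex in $\rho$, so *Eq. (9) holds for all states*.

To make it explicit, label the photons so that $P_1\ge\cdots\ge P_N$, and count the odd sets according to their first element. For even $N$ the result is

$$P_{(N)}^2+\frac{P_1^2}2+\frac{P_2^2}4+\cdots+\frac{P_{N-1}^2}{2^{N-1}}+\frac{P_N^2}{2^{N-1}}\le1 .\tag{10}$$

For odd $N$ the weights are $2^{N-2}-1,\,2^{N-3},\ldots,2,1,1$, each divided by $2^{N-1}-1$. However large $N$ may be, a single fully polarized photon removes about half of the available $N$-photon correlation.

Replacing each maximum in Eq. (9) by the mean over $J$ gives every photon the same total weight. We arrive at the complementarity relation

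$$P_{(N)}^2+\bar P^2\le1 .\tag{11}$$

It is saturated by the generalized GHZ states

$$\cos\theta\,|0\cdots0\rangle+\sin\theta\,|1\cdots1\rangle,\tag{12}$$

for which $P_j^2=\cos^22\theta$ and $R_J=\frac12\sin^22\theta$ for all $J\in\mathcal O$. Here and below the basis of each photon may be chosen freely, and "GHZ state" means $\theta=\pi/4$.

Equation (9) is also close to optimal for unequal polarizations: *for any weights $w_j\ge0$, it gives the maximum of $L+\sum_jw_jP_j^2$ to within one unit*. Indeed, the bound it places on this sum is affine in the $P_j^2$ once their order is fixed. The bound is therefore largest at a point where $m$ of the $P_j$ are 0 and the others are 1. There Eq. (9) allows $L=g_N$ if $m=N$, $L=2^{m-1}+1$ if $0<m<N$, and $L=1$ if $m=0$. For $m\ge2$, a GHZ state of the $m$ photons, with the others fully polarized, has $L=g_m$. For $m\le1$, a pure product state has $L=1$ and all $P_j=1$.

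*Mixed states.*— The attainable points $(P_{(N)}^2,\bar P^2)$ fill exactly the quadrilateral with corners

$$A=(0,1),\quad B=(1,0),\quad D=\Big(\frac{-1}{g_N-1},\,0\Big),\quad E=\Big(\frac{-1}{g_N-1},\,1-\frac1N\Big).\tag{13}$$

For $N=2$ this is the polygon of Ref. [1].

The edge $\overline{AB}$ is Eq. (11). The edges $\overline{BD}$ and $\overline{DE}$ express $\bar P^2\ge0$ and $L\ge0$. The remaining edge $\overline{AE}$ is the inequality

$$L\ge N\bar P^2-(N-1).\tag{14}$$

To prove it, put $x_j=1-P_j$ and $X=\sum_jx_j$, so that the right side equals $1-2X+\sum_jx_j^2$. If $X>1$, this is at most $1-X<0$. If $X\le1$, align each analyzer with the Stokes vector of its photon. Photon $j$ then gives the outcome $-1$ with probability $x_j/2$, so the product of the outcomes has mean at least $1-X$. Hence $L\ge(1-X)^2\ge1-2X+\sum_jx_j^2$.

Every point of the quadrilateral occurs. The states (12) cover $\overline{AB}$. Product states with $N-1$ fully polarized photons and one partially polarized photon cover $\overline{AE}$. Finally, the mixture $\lambda\rho+(1-\lambda)I/2^N$ multiplies both $L$ and $\bar P^2$ by $\lambda^2$, which moves a point along the straight line to $D$.

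The polygon also displays genuine $N$-photon entanglement. A state is called biseparable if it is a mixture of states each of which factorizes across some division of the photons. For $N\ge5$, *every biseparable state satisfies*

$$P_{(N)}^2\le\kappa_N(1-\bar P^2),\qquad\kappa_N=\frac{3g_{N-2}-1}{g_N-1}<1 .\tag{15}$$

This strengthens the criterion $P_{(N)}^2\le\kappa_N$ of Ketterer *et al.* [9]. Since $\kappa_N\to3/4$, their criterion detects the states (12) only when $\sin^22\theta$ exceeds about $3/4$. Equation (15) is violated whenever $\sin2\theta\ne0$.

By convexity it suffices to prove Eq. (15) for a product of pure states of $m$ and $N-m$ photons. Let $t$ and $t'$ be the values of $1-\bar P^2$ for the two factors, and set $g_1=1$. The quantity $L$ is multiplicative, so by Eq. (11) we need only verify

$$[1+(g_m-1)t][1+(g_{N-m}-1)t']-1\le(3g_{N-2}-1)\frac{mt+(N-m)t'}N .$$

Both sides are affine in $t$ and in $t'$ separately, so we check the corners of the unit square. The corner $(0,0)$ is trivial. At $(1,0)$, and symmetrically at $(0,1)$, we have

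$$\frac{g_m-1}m\le\frac{2^{N-2}}{N-1}\le\frac{3\cdot2^{N-3}-1}N ,$$

where the last step amounts to $(N-3)2^{N-3}\ge N-1$. At $(1,1)$ we need $g_mg_{N-m}\le3g_{N-2}$, and we may take $m\le N/2$. For $m=1$ this follows from $g_{N-1}\le2g_{N-2}+1$, and for $m=2$ it is an equality. For $m\ge3$ the left side is at most $(9/8)^22^{N-2}<3\cdot2^{N-3}$.

No linear criterion in this plane is stronger than Eq. (15). The two ends of its boundary are attained by a pure product state and by a Bell pair together with a GHZ state of $N-2$ photons.

*Nearly complete $N$-photon polarization.*— For four photons the corner $B$ does not identify the state, since two Bell pairs also reach it [3,4]. For more photons it does, and the identification is stable. *There is a constant $C$ such that, for every $N\ge5$ and every $\rho$, some GHZ state $G$ satisfies*

$$\langle G|\rho|G\rangle\ge1-C\,\big(1-P_{(N)}^2\big).\tag{16}$$

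We use the deficit

$$\Delta=2^{-N}(g_N-L)\le\tfrac12\big(1-P_{(N)}^2\big),$$

which lies in $[0,1]$. For pure states Eq. (4) gives

$$2^N\Delta=2\sum_{J\in\mathcal O}\big(\tfrac12-R_J\big),\tag{17}$$

and every term is nonnegative. All constants implied by $O(\cdot)$ below are absolute. Steps (ii)–(v) show that a pure state lies within squared distance $O(\Delta)$ of a GHZ state, provided that $N$ is odd or $\Theta\psi=\psi$. Step (vi) treats all remaining states.

(i) Along a great circle of unit vectors, parameterized by arc length $\phi$, $\Delta$ is a trigonometric polynomial of degree at most four. Bernstein's inequality gives $|\ddot\Delta|\le16$. Since $\Delta\ge0$, Taylor's formula gives first $\dot\Delta^2\le32\Delta$ and then $\Delta(\phi)\le(\sqrt{\Delta(0)}+\sqrt8\,|\phi|)^2$. For any unit vectors, therefore,

$$\Delta(\psi')=O\big(\Delta(\psi)+\|\psi-\psi'\|^2\big).\tag{18}$$

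(ii) Let $N\ge6$ be even and $\Theta\psi=\psi$. Then $R_J=\pi_J$, and by Eq. (17) the mean of $\frac12-\pi_J$ over the odd sets is $\Delta$. The fraction of these sets with $3\le|J|\le N-3$ is $1-2N/2^{N-1}\ge5/8$. One of them thus has $\pi_J\ge\frac12-\frac85\Delta$, and the largest eigenvalue $\lambda$ of its $\rho_J$ is at least as large.

Let $K$ project onto a Kramers pair belonging to $\lambda$, and put $\psi'=K\psi/\sqrt{2\lambda}$. Then $\|\psi-\psi'\|^2=2-2\sqrt{2\lambda}=O(\Delta)$. By Eq. (18), $\Delta'\equiv\Delta(\psi')=O(\Delta)$.

The vector $\psi'$ is invariant under $\Theta$, and its reduced state on $J$ is $K/2$. For any unit vector $\alpha$ in the range of $K$, it therefore takes the form

$$\psi'=(\alpha\otimes\beta+\tilde\alpha\otimes\tilde\beta)/\sqrt2 ,\tag{19}$$

with $\beta$ a unit vector of the other photons.

(iii) Let $\tau_0=K$, and let $\tau_1,\tau_2,\tau_3$ act as $\sigma_x,\sigma_y,\sigma_z$ in the basis $\alpha,\tilde\alpha$ and vanish elsewhere. Define $\tau_a'$ likewise from $\beta,\tilde\beta$, with the sign of $\tau_2'$ reversed. Then $|\psi'\rangle\langle\psi'|=\frac14\sum_{a=0}^3\tau_a\otimes\tau_a'$.

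Since $K$ commutes with $\Theta$, it contains only Pauli products of even order. As $|J|$ is odd, $\mathcal F\tau_0=0$. Consequently

$$2^{-N}L(\psi')=\tfrac14\,\mathrm{tr}(\Gamma\Gamma'),\qquad\Gamma_{ab}=\tfrac12\mathrm{Tr}[(\mathcal F\tau_a)(\mathcal F\tau_b)],\quad a,b=1,2,3,\tag{20}$$

with $\Gamma'$ defined in the same way from the $\tau'_a$. Both matrices are real and symmetric, and they lie between 0 and the identity because $\mathcal F$ is a projection.

Equation (20) also applies to the state $(\alpha\otimes|0\rangle+\tilde\alpha\otimes|1\rangle)/\sqrt2$ of $|J|+1$ photons, for which $\Gamma'$ is the identity. That state has $L\le g_{|J|+1}$. This bounds $\mathrm{tr}\,\Gamma$, and the same argument bounds $\mathrm{tr}\,\Gamma'$:

$$\mathrm{tr}\,\Gamma\le2+x,\qquad\mathrm{tr}\,\Gamma'\le2+x',$$

where $x=2^{1-|J|}\le\frac14$ and $x'=2^{1-N+|J|}\le\frac14$.

Changing $\alpha$ rotates the $\tau_a$ arbitrarily. We may thus take $\Gamma$ to be diagonal, with entries $\gamma_1\ge\gamma_2\ge\gamma_3$. Let $h_a$ be the diagonal entries of $\Gamma'$. Since $xx'=2^{2-N}$, Eq. (20) becomes

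$$\sum_a\gamma_ah_a=2+xx'-4\Delta' .$$

Put $u=2-\gamma_1-\gamma_2$ and $v=2-h_1-h_2$. The trace bounds give $\gamma_3\le x+u$, $\gamma_3\le\frac34$, and $h_3\le x'+v$. We now estimate the sum in two ways:

$$\sum_a\gamma_ah_a\le(\gamma_1-\gamma_3)+(\gamma_2-\gamma_3)+\gamma_3(2+x')\le2+xx'-\tfrac34u,$$

$$\sum_a\gamma_ah_a\le h_1+h_2+\gamma_3(x'+v)\le2+xx'+\tfrac14u-\tfrac14v .$$

It follows that $u\le\frac{16}3\Delta'$ and $v\le u+16\Delta'$. Both are $O(\Delta)$.

(iv) The linear isometry $\xi\otimes\eta\mapsto|\xi\rangle\langle\tilde\eta|$ factorizes over the photons. For each photon it takes the singlet to a multiple of the identity, and the symmetric vectors to the traceless matrices. If $\Pi$ projects two copies of every photon of $J$ onto their symmetric subspace, then

$$p(\alpha)\equiv\|\Pi(\alpha\otimes\alpha)\|^2=\big\|\mathcal F(|\alpha\rangle\langle\tilde\alpha|)\big\|^2=\tfrac12(\gamma_1+\gamma_2)=1-\tfrac u2 .$$

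In the same way, $p(\beta)=1-v/2$.

The number $p$ is the acceptance probability of the product test analyzed by Harrow and Montanaro [10]. We use the bound of Soleimanifar and Wright [11]: for any number of parties, $p\le(2+\omega^2)/3$, where $\omega$ is the largest squared overlap of the state with a fully product state. In particular, $1-\omega\le3(1-p)$.

There are therefore fully product unit vectors $\varphi$ and $\chi$ with $\|\alpha-\varphi\|^2+\|\beta-\chi\|^2=O(\Delta)$. Since $\Theta$ takes each one-photon factor to its orthogonal polarization, $G=(\varphi\otimes\chi+\tilde\varphi\otimes\tilde\chi)/\sqrt2$ is a GHZ state. By Eq. (19), $\|\psi-G\|^2=O(\Delta)$.

(v) Let $N\ge5$ be odd and let $\psi$ be any unit vector. Add a photon and form the $\Theta$-invariant state

$$\Psi=(|0\rangle\otimes\psi+|\tilde0\rangle\otimes\tilde\psi)/\sqrt2 .$$

On a set $J$ of the original photons its reduced state is $(\rho_J+\tilde\rho_J)/2$. The purity of this state is at least $R_J(\psi)$, and it equals $1/2$ when $J$ contains all $N$ of them. The other odd sets of the $N+1$ photons are complements of these and have the same purities. Equation (17) then gives $\Delta(\Psi)\le\Delta(\psi)$.

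By steps (ii)–(iv), $\Psi$ is within squared distance $O(\Delta)$ of a GHZ state. Project the added photon onto $|0\rangle$ and multiply by $\sqrt2$. This places $\psi$ within squared distance $O(\Delta)$ of a state (12), with $0\le\theta\le\pi/2$.

The deficit of that state is $2^{-N}(g_N-1)\cos^22\theta\ge\frac14\cos^22\theta$, and by Eq. (18) it is $O(\Delta)$. Hence $(\theta-\pi/4)^2=O(\Delta)$, and again $\|\psi-G\|^2=O(\Delta)$ for a GHZ state $G$.

(vi) For general $\rho$ put $T=\mathcal F\rho$. If $N$ is odd, we decompose $\rho$ into pure states $\psi_k$ with weights $q_k$. If $N$ is even, we decompose $(\rho+\tilde\rho)/2$ instead. It has the same $T$, and because $\Theta^2=1$ it has a basis of $\Theta$-invariant eigenvectors, which we take as the $\psi_k$.

With $T_k=\mathcal F(|\psi_k\rangle\langle\psi_k|)$ we have

$$\Delta(\rho)=\sum_kq_k\big[\Delta(\psi_k)+\|T_k-T\|^2\big].$$

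At least one bracket is no larger than $\Delta(\rho)$. Let $G$ be the GHZ state found above for that $\psi_k$. Then $T_G=\mathcal F(|G\rangle\langle G|)$ obeys $\|T-T_G\|^2=O(\Delta)$, so that

$$\mathrm{Tr}(\rho T_G)=\tfrac12\big(\|T\|^2+\|T_G\|^2-\|T-T_G\|^2\big)=2^{-N}g_N-O(\Delta).$$

In the basis of Eq. (12), $T_G$ equals $\frac12(|0\cdots0\rangle\langle1\cdots1|+\mathrm{h.c.})$, plus $2^{-N}\sigma_z^{\otimes N}$ when $N$ is even. Therefore

$$T_G\le\tfrac12|G\rangle\langle G|+\big(2^{-N}g_N-\tfrac12\big)I .$$

The last two relations give $\langle G|\rho|G\rangle\ge1-O(\Delta)$, which proves Eq. (16).

The linear dependence in Eq. (16) cannot be improved. The states (12) have $1-P_{(N)}^2=\cos^22\theta$. Comparing the reduced states of one photon shows that their fidelity with any GHZ state is at most $(1+|\sin2\theta|)/2\le1-\frac14\cos^22\theta$.

*States of exact complementarity.*— Every pure two-photon state lies on $\overline{AB}$. In contrast, *for $N\ge5$ the only states on $\overline{AB}$ are those of Eq. (12)*.

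Consider first a pure state $\psi$ on this edge. If $\bar P=1$ it is a product state, so suppose $\bar P<1$. Equality in the step from Eq. (9) to Eq. (11) makes all the $P_j$ equal. Equality in Eq. (9) then gives $R_J=\frac12(1-\bar P^2)$ for all $J\in\mathcal O$.

Let $\psi^{(j)}=(2\rho_j)^{-1/2}\psi$ be the normalized state obtained by filtering photon $j$. By Eq. (7) it has $R_J=1/2$ for every $J\in\mathcal O$ that contains $j$. By Eq. (6) its reduced states on these sets commute with $\Theta$. Every photon of $\psi^{(j)}$ is therefore unpolarized.

We now use the Kempf–Ness theorem [12]. If two vectors are related by $SL(2,\mathbb C)^{\otimes N}$, and all one-photon reduced states of both are proportional to the identity, then they are related by local unitaries. The $\psi^{(j)}$ thus all have the same Stokes scalars, so $\psi^{(1)}$ has $R_J=1/2$ for every $J\in\mathcal O$. By Eqs. (16) and (17) it is a GHZ state $G$.

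Write $2\rho_1=I+\mathbf c\cdot\boldsymbol\sigma$ in the basis of $G$. In the state $\psi=(2\rho_1)^{1/2}G$, the first photon has degree of polarization $|\mathbf c|$ and every other photon has $|c_z|$. These are equal, so $\mathbf c$ lies along $z$ and $\psi$ has the form (12).

Finally, $L+(g_N-1)\bar P^2$ is a sum of squares of linear functions of $\rho$. A mixture can attain its maximum only if all pure components do so and share the same one- and $N$-photon Stokes parameters. Then $\rho$ shares these parameters with a state (12).

If $\sin2\theta=0$, all photons are fully polarized and $\rho$ is that state. Otherwise the $N$-photon parameters give $\langle0\cdots0|\rho|1\cdots1\rangle=\cos\theta\sin\theta$. The one-photon parameters bound the two corresponding populations by $\cos^2\theta$ and $\sin^2\theta$. Positivity of $\rho$ forces equality in both bounds, and $\rho$ is again the state (12).

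*Discussion.*— We have shown that the complementarity relation and the polygon of Ref. [1] are the case $N=2$ of exact results for any number of photons. They rest on two facts: the $N$-photon correlation of a pure state is a sum of Stokes scalars of odd sets, and each such scalar is limited by the most polarized photon in the set. From five photons on, the degree of $N$-photon polarization also certifies closeness to a GHZ state, with no alignment of analyzers and with a tolerance that does not shrink as $N$ grows.

Two quantitative questions remain. We have not evaluated the constant $C$, and the steps above would give a large value, so its optimum is needed before Eq. (16) can serve as a practical fidelity estimate. For unequal one-photon polarizations, we have not closed the gap of one unit in $L$ left by Eq. (9).
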